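\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\rel}{\mathrm{Rel}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vre}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Invariant measures on the eigenform loci]{Horocycle dynamics: a short
classification of invariant measures on the eigenform loci in $\HH(1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for all discriminants, of the theorem of Bainbridge,
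Smillie and Weiss that classifies the ergodic horocycle-invariant measures on
the eigenform loci in genus two. Earlier proofs rely on entropy theory or on the
theorem of Eskin and Mirzakhani. We use instead a pigeonhole argument that
produces elements of Veech groups. Measures with horizontal saddle connections
are treated with one cut-and-paste operation and the Veech dichotomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $G=\SL_2(\R)$ acts on every stratum of translation surfaces. The
action of its upper triangular unipotent subgroup $U$ is called the
\emph{horocycle flow}. Counting problems for polygonal billiards lead to the
question of which probability measures this flow preserves. Background can be
found in \cite{Zo}.

For tori with a marked point the stratum is $G/\SL_2(\Z)$, and Dani
\cite{D1,D2} proved that an ergodic invariant measure is either Haar measure or
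length measure on a periodic orbit. The same holds on the closed $G$-orbits
found by Veech \cite{V}. The next examples are the five-dimensional
\emph{eigenform loci} $\EE_D(1,1)\subset\HH(1,1)$ of Calta \cite{Ca} and
McMullen \cite{Mc1}. There is one for each integer $D\ge4$ congruent to $0$ or
$1$ modulo $4$.

Calta and Wortman \cite{CW} classified the ergodic measures on these loci for
nonsquare $D$, under an additional hypothesis on the measure. Bainbridge,
Smillie and Weiss \cite{BSW} removed both restrictions, and went on to deduce
theorems on orbit closures, equidistribution and counting. This paper gives a
short proof of their measure classification.

\subsection{Ergodic measures on eigenform loci}

Moving one zero of a surface horizontally relative to the other, with the
absolute periods fixed, gives a partially defined flow $\rel_T$ that commutes
with $U$. It is called \emph{real Rel}. There are related $U$-equivariant Borel
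maps $\Psi_T$, $T\ne0$, which open up a degenerate surface by creating a
horizontal saddle connection of length $|T|$. They are defined in
\S\ref{sec:slits}. Let $\widehat G$ be the connected threefold cover of $G$. All
finite invariant measures below are normalized to have mass one.

\begin{thm}[Bainbridge--Smillie--Weiss]\label{thm:main}
Every ergodic $U$-invariant Borel probability measure $\mu$ on $\EE_D(1,1)$ is of
exactly one of the following types.
\begin{enumerate}
\item It is length measure on a periodic orbit. Each surface on the orbit is a
union of horizontal cylinders with commensurable moduli.
\item It is area measure on a two-dimensional minimal set. Real Rel preserves
$\mu$, and together with $U$ acts transitively on this set. Each surface in the
set is a union of three horizontal cylinders whose moduli are not all
commensurable, and its horizontal saddle connections are loops.
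\item Almost every surface has exactly two horizontal saddle connections. They
join distinct zeros and cut the surface into two isogenous slit tori. The measure
is the image under some $\Psi_T$ of Haar measure on an orbit $G/\Gamma$ of pairs
of tori, where $\Gamma$ is a lattice.
\item Almost every surface has exactly one horizontal saddle connection, and it
joins distinct zeros. The measure is the image under some $\Psi_T$ of Haar
measure on an orbit $\widehat G/\Gamma$ of framed surfaces in $\HH(2)$, where
$\Gamma$ is a lattice.
\item Almost every surface has no horizontal saddle connection, and $\mu$ is the
image under some $\rel_T$ of Haar measure on a closed $G$-orbit in $\EE_D(1,1)$.
Here $D$ is a square or $D=5$.
\item We have $D=d^2$, and almost every surface has exactly two horizontal saddle
connections. They join distinct zeros, and their complement is a torus with two
slits that differ by a translation of order exactly $d$. The measure is the image
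under some $\Psi_T$ of Haar measure on the space of tori with two marked points
that differ by such a translation.
\item It is the flat measure on $\EE_D(1,1)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.1]{BSW}, in the detailed form of
\cite[Theorem 9.1]{BSW}. The first of those statements attributes the
configurations in (3), (4) and (6) to every surface in the support of $\mu$, and
the second to almost every surface. Remark \ref{rem:support} shows that in (3)
and (6) the second reading is necessary.

The main case is that in which almost every surface has no horizontal saddle
connection. The proofs known to us begin with Ratner's shearing argument
\cite{R2}, as adapted to translation surfaces in \cite{EMM}. It shows that $\mu$
is invariant under real Rel or, after a translation by real Rel, under the upper
triangular group. In the second situation $G$-invariance is obtained in \cite{CW}
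from the entropy inequalities of Margulis and Tomanov \cite{MT}, and in
\cite{BSW} from the theorem of Eskin and Mirzakhani \cite{EM}. Both papers then
use McMullen's classification of $G$-invariant measures \cite{Mc4}. The later
proof of Chaika, Weiss and Ygouf \cite{CWY}, which covers more general loci, also
rests on \cite{EM}. So does Solan's recent announcement \cite{So} concerning
arbitrary strata.

We keep the shearing argument and replace what follows it by a closing argument,
Proposition \ref{prop:closing}. The displacement between two nearby surfaces has
two components that the geodesic flow contracts: a matrix entry $c$ and a
vertical Rel component $y$. If $\mu$ is not invariant under real Rel, shearing
gives $y=O(c)$ for typical pairs. By the pigeonhole principle, some horocycle of
length $O(R)$ has a return with $c=O(1/R)$, and hence with $y=O(1/R)$. Flowing
backwards until the horocycle has bounded length, we find a surface that is fixed
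by a bounded element of $G$ up to an error $O(R^{-1/2})$. In the limit we obtain
a nontrivial Veech group, and it follows quickly that $\mu$ is carried by one
$G$-orbit. A single mixing argument then identifies $\mu$, both in this case and
in the Rel-invariant case.

Extracting stabilizers from unusually close returns is the idea behind the
closing lemmas of \cite{EMV,LMo}; for translation surfaces see \cite{Rac,Ta}.
Counting boxes under a constraint imposed by shearing goes back to Ratner
\cite{R1}. As far as we know, a closing argument has not been used before to
classify these measures. The mixing argument is due to Margulis \cite{Mar}, and
related arguments on strata appear in \cite{CW,LMi,SSWY}.

When horizontal saddle connections are present we collapse one of them, as in
\cite{CW,BSW}. We do this by regluing two slits, in the manner of \cite{KZ,Mc5},
and then apply the Veech dichotomy to the collapsed surface. This removes the
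need for the blowups, the general Rel surgery and the separate analysis of
saddle connection diagrams in \cite[\S\S3, 5--7]{BSW}.

\subsection{Guide to the paper}

In \S\ref{sec:strata} and \S\ref{sec:eigen} we fix notation and state the
results that we quote, namely Theorems \ref{thm:MW}--\ref{thm:hom} and
\ref{thm:CM}. The only measure classification among them is Dani's, and no result
of \cite{BSW} is used. In \S\ref{sec:hsc} we treat types (1)--(4) and (6). In
\S\ref{sec:class} we treat types (5) and (7) and finish the proof.

\section{Strata and real Rel}\label{sec:strata}

In this section we recall the Rel vector fields and some standard theorems.
Surfaces have area one, and the zeros of a surface in $\HH(1,1)$ are labeled
$\xi_1,\xi_2$. We put
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
A=\{g_t\},\qquad B=AU.
\]
The word \emph{ergodic}, unqualified, refers to $U$.

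\subsection{The Rel vector fields}

Let $\hol_M=(\hol_M^x,\hol_M^y)\in H^1(M,\{\xi_1,\xi_2\};\R^2)$ be the class of
periods of $M$. Period coordinates identify the surfaces near $M$ with the
area-one classes near $\hol_M$, modulo the finite group of label-preserving
translation automorphisms of $M$. Let $\rho$ be the real class that vanishes on
closed curves and equals $1$ on paths from $\xi_1$ to $\xi_2$.

For $v\in\R^2$, the class $v\rho$ defines a vector field on $\HH(1,1)$. We write
$M+v$ for the point reached at time one along its integral curve from $M$, if the
curve exists for that long. As for any family of differential equations, the map
$(M,v)\mapsto M+v$ is continuous and its domain is open. For $h\in G$ we have
\begin{equation}\label{eq:equiv}
h(M+v)=hM+hv,
\end{equation}
and one side is defined exactly when the other is.

Let $L=G\ltimes\R^2$, with product $(h,v)(h',v')=(hh',v+hv')$. We write
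$(h,v)M=hM+v$ whenever this is defined. The coordinates of $(h,v)\in L$ are
denoted by
\[
h=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad v=(x,y).
\]
Let $\rel_x=(\Id,(x,0))$, $Z=\{\rel_x:x\in\R\}$ and $N=BZ$. The group $N$
normalizes $U$, and $Z$ commutes with $U$.

\subsection{Switching slits}\label{sec:switch}

Let $I,I'$ be horizontal segments of equal length in a translation surface, which
may be disconnected. Suppose that their interiors are embedded, disjoint and free
of zeros, and that no left endpoint is also a right endpoint. To \emph{switch}
$I$ and $I'$, cut along both and glue the upper bank of each to the lower bank of
the other. This produces two new segments, and switching those restores the
original surface. The operation commutes with $U$ and does not affect horizontal
leaves that miss the segments.

If the left endpoints of $I$ and $I'$ are distinct, they merge and their cone
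angles add. If they coincide, that point splits into two points, whose cone
angles are the two angles between $I$ and $I'$. The same holds at the right
endpoints.

\subsection{Recurrence and lattice surfaces}

Let $\HH_\infty\subset\HH(1,1)$ be the set of surfaces with no horizontal saddle
connection.

\begin{thm}[Minsky--Weiss \cite{MW2,MW1}]\label{thm:MW}\leavevmode
\begin{enumerate}
\item[(a)] If $M\in\HH_\infty$, then $\rel_xM$ is defined and lies in
$\HH_\infty$ for all $x\in\R$.
\item[(b)] For every $\vre>0$ there is a compact $K\subset\HH(1,1)$ such that for
all $M\in\HH_\infty$,
\[
\liminf_{S\to\infty}\tfrac1S\,\bigl|\{s\in[0,S]:u_sM\in K\}\bigr|\ge1-\vre .
\]
\end{enumerate}
\end{thm}

Part (a) can be seen directly. Switching the two right-pointing segments of
length $T$ that issue from $\xi_1$ moves this zero a distance $T$ to the right.
The right-pointing rays from the zeros of the new surface are tails of those of
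$M$, so they are infinite. Left-pointing segments give the opposite motion.

By (a) and \eqref{eq:equiv}, the group $N$ acts continuously on $\HH_\infty$.
Integrating (b) shows that the $U$-invariant probability measures carried by
$\HH_\infty$ form a tight family.

We call a surface \emph{horizontally periodic} if it is a union of horizontal
cylinders and their boundaries. The stabilizer of $M$ in $G$ is denoted by
$\Gamma_M$. If it is a lattice, $M$ is a \emph{lattice surface}.

\begin{thm}[Veech \cite{V}]\label{thm:Veech}
The group $\Gamma_M$ is discrete. If it contains a nontrivial element of $U$,
then $M$ is horizontally periodic. A lattice surface has a closed $G$-orbit, and
it is horizontally periodic as soon as it has a horizontal saddle connection.
\end{thm}

\begin{thm}\label{thm:hom}\leavevmode
\begin{enumerate}
\item[(a)] \textup{(Howe--Moore \cite{HM})} Let $G$ act continuously and
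ergodically on a locally compact second countable space, preserving a Radon
measure $m$. Let $f$ be continuous with compact support. As $t\to\infty$,
$f\circ g_t$ converges weakly in $L^2(m)$ to a constant $\bar f$. This constant
is the mean of $f$ if $m$ is finite, and is $0$ otherwise.
\item[(b)] \textup{(Dani \cite{D1,D2})} On the quotient of $G$ or $\widehat G$ by
a lattice, Haar measure is the only $U$-invariant probability measure that gives
no mass to the set of periodic points.
\end{enumerate}
\end{thm}

\section{The eigenform locus}\label{sec:eigen}

In this section we define the locus and show that it is locally modeled on $L$.

Put $\lambda=(D+\sqrt D)/2$ and $\lambda'=(D-\sqrt D)/2$. A surface $M$ of genus
two is an \emph{eigenform of discriminant $D$} if there is a nonscalar
endomorphism $\Theta$ of $H_1(M;\Z)$, self-adjoint for the intersection form,
such that
\begin{equation}\label{eq:eigen}
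\begin{gathered}
(\Theta-\lambda)(\Theta-\lambda')=0,\qquad
\Z[\Theta]=\Q[\Theta]\cap\operatorname{End}H_1(M;\Z),\\
\hol_M\circ\Theta=\lambda\,\hol_M .
\end{gathered}
\end{equation}
This is McMullen's definition written in terms of periods; see \cite{Mc1,Ba}. It
is $G$-invariant, and involves only the absolute periods and the intersection
form. The eigenforms in the two strata of genus two form the loci $\EE_D(2)$ and
$\EE=\EE_D(1,1)$. We put $\EE_\infty=\EE\cap\HH_\infty$.

The two eigenspaces of $\Theta$ in $H_1(M;\R)$ are orthogonal and span, so each
is a symplectic plane. The $\lambda'$-eigenspace lies in the kernel of $\hol_M$
on $H_1(M;\R)$, which is also a plane. Hence
\begin{equation}\label{eq:kernel}
\ker(\Theta-\lambda')=\ker\hol_M,\qquad
\ker(\Theta-\lambda)=(\ker\hol_M)^\perp .
\end{equation}

\begin{lem}[compare {\cite[\S1.1]{CW}}]\label{lem:local}
In period coordinates near $M\in\EE$, the locus $\EE$ consists of the classes
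$h\,\hol_M+v\rho$ with $(h,v)\in L$ near the identity. The map $\ell\mapsto\ell
M$ is a homeomorphism from a neighborhood of the identity in $L$ onto a
neighborhood of $M$ in $\EE$, and $\ell'(\ell M)=(\ell'\ell)M$ for $\ell,\ell'$
near the identity. The neighborhoods of the identity can be chosen uniformly for
$M$ in a compact set.
\end{lem}

\begin{proof}
By \eqref{eq:kernel}, $\Theta$ depends continuously on the periods. Being
integral, it is locally constant on $\EE$, and therefore so is $\ker\hol_M$. The
absolute periods of a nearby eigenform are thus $h\,\hol_M$ for a matrix $h$ near
the identity, and $\det h=1$ because the areas agree. The remaining period
determines $v$. Conversely, all these classes satisfy \eqref{eq:eigen}.

The classes $\hol^x_M,\hol^y_M,\rho$ are linearly independent and are fixed by
the automorphisms of $M$, so distinct pairs $(h,v)$ give distinct surfaces. The
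composition rule is immediate in this chart. It transfers the conclusions from
$M$ to all nearby points with a single neighborhood of the identity, which gives
uniformity.
\end{proof}

Since $L$ is unimodular, these charts carry its Haar measure to a well-defined
$G$-invariant measure $m$ on $\EE$. This is the \emph{flat measure}, which is
also obtained from Lebesgue measure in period coordinates by coning.

\begin{thm}[Calta, McMullen]\label{thm:CM}\leavevmode
\begin{enumerate}
\item[(a)] The locus $\EE$ is closed in $\HH(1,1)$, and $m$ is finite and ergodic
for $G$ \cite{Mc4}.
\item[(b)] The locus $\EE_D(2)$ is a finite union of $G$-orbits of lattice
surfaces \cite{Ca,Mc1}.
\item[(c)] An eigenform that contains a horizontal cylinder is horizontally
periodic \cite{Ca,Mc2}.
\item[(d)] If $D=d^2$, then $\EE$ consists of the surfaces whose absolute periods
form a lattice of covolume $1/d$ \cite{Mc4}.
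\item[(e)] If $D$ is not a square and $\EE$ contains a lattice surface, then
$D=5$ \cite{Mc3}.
\end{enumerate}
\end{thm}

These sources do not label the zeros. This makes no difference, because the
hyperelliptic involution shows that $-\Id\in G$ acts by exchanging the labels.

\section{Measures with horizontal saddle connections}\label{sec:hsc}

In this section we construct the measures of types (1)--(4) and (6), and show
that there are no other ergodic measures with horizontal saddle connections.

\subsection{Minimal sets}

The description of orbit closures by twisting cylinders is due to Smillie and
Weiss \cite{SW}.

\begin{prop}\label{prop:minimal}
If $M\in\EE$ is horizontally periodic, then $UM$ is equidistributed with respect
to a measure of type \textup{(1)} or \textup{(2)}.
\end{prop}

\begin{proof}
Let the horizontal cylinders have circumferences $w_1,\dots,w_n$ and moduli
$\alpha=(\alpha_1,\dots,\alpha_n)$, a modulus being height divided by
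circumference. For $\theta\in\R^n/\Z^n$, let $\phi(\theta)$ be the surface
obtained by shearing the $i$th cylinder by $\theta_i$ full turns. Then
$u_s\phi(\theta)=\phi(\theta+s\alpha)$. Let $\mathbb T\subset\R^n/\Z^n$ be the
closure of $\R\alpha$. By the Kronecker--Weyl theorem, $\phi(\mathbb
T)=\overline{UM}\subset\EE$ is minimal, and $UM$ is equidistributed for the image
of Haar measure on $\mathbb T$.

Twisting by $\theta$ fixes the vertical periods and adds
$\beta(\theta)=\sum_i\theta_iw_i\gamma_i$ to the horizontal ones, where the class
$\gamma_i$ counts signed crossings of the $i$th cylinder. Each cylinder contains
a saddle connection that crosses it once, so $\beta$ is injective. By Lemma
\ref{lem:local}, the nearby eigenforms with the same vertical periods as $M$ are
those of the form $u_sM+(x,0)$. Hence $\beta$ maps the tangent space of $\mathbb
T$ into the plane spanned by $\hol^y_M$ and $\rho$, and $\dim\mathbb T\le2$.

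The dimension is one exactly when the moduli are commensurable, and this is type
(1). If it is two, then $\rho=\beta(\theta)$ for some $\theta$ tangent to
$\mathbb T$. Real Rel is then a linear flow on $\mathbb T$, so $UZ$ acts
transitively and preserves the measure. Since $\beta(\theta)$ vanishes on
horizontal saddle connections, so does $\rho$, and they are all loops. Left- and
right-pointing prongs alternate around a zero, so the two loops there form a
figure eight whose neighborhood has three boundary circles. The six circles bound
three cylinders. This is type (2).
\end{proof}

\subsection{Degenerate surfaces and splitting}\label{sec:slits}

We use three spaces of degenerate surfaces. Marked points count as zeros when we
speak of saddle connections.
\begin{itemize}
\item $\widehat\EE_D(2)$ consists of the surfaces in $\EE_D(2)$ together with a
\emph{framing}, that is, a choice of one of the three right-pointing prongs at
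the zero.
\item $\mathcal P_D$ consists of the pairs of tori
$(\R^2/\Lambda_1,\R^2/\Lambda_2)$, with marked origins and total area one, for
which the orthogonal sum $\Lambda_1\oplus\Lambda_2$ of their homology groups
admits a $\Theta$ as in \eqref{eq:eigen}.
\item For $D=d^2$, the space $\mathcal S_D$ consists of the tori with marked
points $p,q$ such that $q-p$ has order exactly $d$.
\end{itemize}
Each of these surfaces has two distinguished left-pointing prongs. In the first
case they are the two that make an angle $\pi$ with the framing. In the other
cases they are the prongs at the two marked points.

\begin{lem}\label{lem:models}
Each of the three spaces is a countable union of orbits with lattice stabilizers,
of $\widehat G$ in the first case and of $G$ in the others. A surface in one of
these spaces that has a horizontal saddle connection is horizontally periodic.
\end{lem}

\begin{proof}
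The action of $G$ on $\EE_D(2)$ lifts to an action of its universal cover on
$\widehat\EE_D(2)$. A full rotation permutes the three framings cyclically. So
the action factors through $\widehat G$, and the preimage of a $G$-orbit is one
$\widehat G$-orbit. Now apply Theorems \ref{thm:CM}(b) and \ref{thm:Veech}.

For $\mathcal P_D$, the diagonal block of $\Theta$ on $\Lambda_1$ is self-adjoint
for a symplectic form of rank two, so it is an integer scalar $e$. The last
equation of \eqref{eq:eigen} then says that the block $\Lambda_1\to\Lambda_2$ is
multiplication by $\lambda-e$. This number is nonzero, since otherwise
\eqref{eq:kernel} would put $\Lambda_2$ in the kernel of the period map. Thus
$\Lambda_2$ is one of countably many lattices that contain one of the lattices
$(\lambda-e)\Lambda_1$, $e\in\Z$. The tori are therefore isogenous, there are
countably many orbits, and the stabilizer of the pair has finite index in that of
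$\Lambda_1$. If one lattice contains a nonzero horizontal vector, so does the
other.

Finally, $\mathcal S_D$ is a single orbit, whose stabilizer has finite index in a
conjugate of $\SL_2(\Z)$. Multiplying the holonomy of a horizontal saddle
connection by $d$ gives a nonzero horizontal period.
\end{proof}

Let $M_0$ be one of these surfaces, with no horizontal saddle connection, and let
$T>0$. Define $\Psi_T(M_0)$ by switching the two segments of length $T$ along the
distinguished prongs. Their left endpoints merge into a simple zero, which we
label $\xi_1$. At the right, either the two marked points merge or the double
zero splits off a regular point. In both cases we get a second simple zero
$\xi_2$. We define $\Psi_{-T}$ in the same way, with the labels exchanged.

The map $\Psi_T$ commutes with $U$. It is continuous, because the switch only
changes the gluing pattern of a triangulation that has the two segments as edges.

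The right-pointing rays from the zeros of $M_0$ are infinite and miss the
interiors of the two segments, so they persist in $\Psi_T(M_0)$. Hence the
horizontal saddle connections of $\Psi_T(M_0)$ are exactly one of the switched
segments in the framed case, and both of them in the other two cases. These are
the configurations in (4), (3) and (6). In particular $\Psi_T(M_0)$ determines
$T$, and determines $M_0$ up to the order of the marked points.

\begin{lem}\label{lem:collapse}
Suppose that $M\in\EE$ has a horizontal saddle connection but is not horizontally
periodic. Then $M=\Psi_T(M_0)$ for some $T\neq0$ and some $M_0$ in
$\widehat\EE_D(2)$, $\mathcal P_D$ or $\mathcal S_D$ that has no horizontal
saddle connection.
\end{lem}

\begin{proof}
A horizontal saddle connection from a simple zero to itself makes the angles
$\pi$ and $3\pi$ there, so it bounds a cylinder on one side. By Theorem
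\ref{thm:CM}(c), $M$ has no such loop. Let $I$ be a shortest horizontal saddle
connection and let $T$ be its length. Exchanging the labels if necessary, we may
assume that its left endpoint is $\xi_1$. Let $I'$ be the other right-pointing
segment of length $T$ from $\xi_1$. Its interior contains no zero, and it does
not end at $\xi_1$. Let $M_0$ be the result of switching $I$ and $I'$. The zero
$\xi_1$ splits into two regular points, and there are three cases.

\emph{The segment $I'$ ends at a regular point.} This point merges with $\xi_2$,
so $M_0\in\HH(2)$. The two new segments end at the double zero, and we frame
$M_0$ by the prong at angle $\pi$ from both. The surfaces $M$ and $M_0$ are the
same outside an embedded arc in each. They therefore have the same homology,
intersection form and absolute periods, and $M_0\in\widehat\EE_D(2)$.

\emph{The segment $I'$ ends at $\xi_2$, and $I\cup I'$ separates $M$.} Then
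$\xi_2$ also splits into two regular points, which we mark, and $M_0$ is a pair
of tori. The homology of $M$ is the orthogonal sum of their homologies, with the
same periods. Hence $M_0\in\mathcal P_D$.

\emph{The segment $I'$ ends at $\xi_2$, and $I\cup I'$ does not separate $M$.}
Now $M_0$ is a torus $\R^2/\Lambda$ with two marked points $p,q$. The class
$I-I'$ is a nonzero integral class with zero holonomy. By \eqref{eq:kernel},
$\lambda'$ is rational, so $D=d^2$ for an integer $d$. The homology of $M$ is
generated by the loops that miss $I\cup I'$ and one loop that crosses it once.
The absolute periods of $M$ therefore form the group $\Lambda+\Z(q-p)$. By
Theorem \ref{thm:CM}(d), $\Lambda$ has index $d$ in this group. Hence
$M_0\in\mathcal S_D$.

Switching changes only finitely many horizontal leaves, so $M_0$ is not
horizontally periodic. By Lemma \ref{lem:models} it has no horizontal saddle
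connection, and switching back gives $M=\Psi_T(M_0)$.
\end{proof}

The homology computations in this proof also show, conversely, that $\Psi_T$
takes values in $\EE$.

\begin{prop}\label{prop:slit}
An ergodic measure $\mu$ that is carried by surfaces as in Lemma
\ref{lem:collapse} has type \textup{(3)}, \textup{(4)} or \textup{(6)}.
\end{prop}

\begin{proof}
The parameter $T$ is $U$-invariant, so it is almost everywhere constant. By Lemma
\ref{lem:models} and ergodicity, there is one orbit $\mathcal C$ such that $\mu$
is carried by $\Psi_T(\mathcal C_\infty)$, where $\mathcal C_\infty$ is the set
of surfaces in $\mathcal C$ with no horizontal saddle connection. The map
$\Psi_T$ is equivariant and at most two-to-one. Dividing mass equally among the
points of each fiber therefore lifts $\mu$ to a $U$-invariant probability measure
on $\mathcal C_\infty$. By Theorem \ref{thm:Veech} this set contains no periodic
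point. By Theorem \ref{thm:hom}(b) the lift is Haar measure.
\end{proof}

\begin{remark}\label{rem:support}
This remark is not used in the proof. In types (3), (4) and (6), every surface in
the support of $\mu$ contains a chain of horizontal saddle connections from one
zero to the other, since this property passes to limits. Some link of the chain
joins distinct zeros.

The finer descriptions in (3) and (6) need not hold on the whole support. Take a
horizontally periodic $M_0\in\mathcal C$, switch two slits of holonomy
$(T,\vre)$, and let $\vre\to0$. For all but countably many $\vre$, these surfaces
lie in $\Psi_T(\mathcal C_\infty)$ up to an element of $G$ that tends to the
identity. Their limit, if it exists in $\HH(1,1)$, is therefore in the support.

Suppose first that $M_0$ is a pair of tori with horizontal circumferences
$w_1<T<w_2$, as is possible for $D=5$. The limit has just two horizontal saddle
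connections between distinct zeros. They have lengths $T-w_1$ and $w_2-T$ and
point in opposite directions. Suppose next that $M_0\in\mathcal S_{d^2}$ has
circumference $d\ge4$, with $q-p=(1,0)$ and $1<T<2$. The lengths are now $T-1$
and $T$ in one direction, and $2-T$ and $d-1-T$ in the other. In neither example
do two of these connections form a closed curve of zero holonomy, as (3) and (6)
would require.
\end{remark}

\section{Classification of ergodic measures}\label{sec:class}

In this section we treat the measures carried by $\EE_\infty$ and complete the
proof of Theorem \ref{thm:main}.

\subsection{Mixing}

We apply Margulis's thickening argument to two spaces at once.

\begin{prop}\label{prop:mixing}
Let $(X,m,W)$ be either $\EE$ with its flat measure and the group $UZ$, or
$G/\Gamma$ with its Haar measure and the group $U$, where $\Gamma$ is any
discrete subgroup. Let $\mu$ be a $W$-invariant probability measure on $X$,
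carried by $\EE_\infty$ in the first case. Suppose that the measures
$\mu_t=(g_{-t})_*\mu$, $t\ge0$, form a tight family. Then $m$ is finite and
$\mu=m/m(X)$.
\end{prop}

\begin{proof}
The space $X$ is locally modeled on $L$ or on $G$. In this group, let $P$ be the
subgroup of elements with $a>0$ and $b=0$, and in the case of $L$ also $x=0$.
Near the identity the group is the product $PW$. Since it is unimodular, its Haar
measure is there the product of a left Haar measure on $P$ and a Haar measure on
$W$.

Fix $f\in C_c(X)$ and $\vre>0$, and choose a compact $K$ with $\mu_t(K)>1-\vre$
for all $t\ge0$. Choose coordinate boxes $P_0\subset P$ and $W_0\subset W$ around
the identity, so small that $P_0W_0$ lies well inside the neighborhood on which
$\ell\mapsto\ell M$ is a chart, for all $M\in K$. Since $f$ has compact support,
we may also assume that $|f(pM)-f(M)|\le\vre$ whenever $p\in P_0$ and $pM$ is
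defined.

For $M\in K$ let $\psi_M$ be the indicator function of $P_0W_0M$, normalized to
have integral one. Let $dw$ be normalized Haar measure on $W_0$. For $t\ge0$ we
have $g_tP_0g_{-t}\subset P_0$, and
$g_t(pwM)=(g_tpg_{-t})(g_twM)$ by \eqref{eq:equiv}. Hence
\[
\left|\int_{W_0}f(g_twM)\,dw-\int_X(f\circ g_t)\,\psi_M\,dm\right|\le\vre .
\]
By Theorem \ref{thm:hom}(a) the second integral tends to $\bar f$. The
convergence is uniform for $M\in K$, because $M\mapsto\psi_M$ is continuous and
so has compact image in $L^2(m)$. Each $\mu_t$ is $W$-invariant, so
\[
\int f\,d\mu=\int f(g_tM)\,d\mu_t(M)=\int\!\int_{W_0}f(g_twM)\,dw\,d\mu_t(M).
\]
Letting $t\to\infty$ gives $|\int f\,d\mu-\bar f|\le\vre+2\vre\|f\|_\infty$. Thus
$\int f\,d\mu=\bar f$ for all $f$. As $\mu\neq0$, the measure $m$ is finite, and
the proposition follows.
\end{proof}

\subsection{Shearing}

Let $\mu$ be an ergodic probability measure carried by $\EE_\infty$. Its
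stabilizer $N_\mu$ in $N$ contains $U$, and is closed by dominated convergence.

Call $M\in\EE_\infty$ \emph{generic} for $\mu$ if
$\frac1S\int_0^Sf(u_sM)\,ds\to\int f\,d\mu$ for every bounded continuous function
$f$ on $\EE_\infty$. Almost every point is generic, because weak convergence on a
separable metric space can be tested on countably many functions. An element
$n\in N$ is a homeomorphism of $\EE_\infty$ that normalizes $U$ and preserves its
orientation. It therefore maps generic points for $\mu$ to generic points for
$n_*\mu$. Consequently,
\begin{equation}\label{eq:generic}
\text{if $M$ and $nM$ are both generic for $\mu$, then $n\in N_\mu$.}
\end{equation}

Fix a compact set $K_0$ of generic points with $\mu(K_0)>0.99$. By the theorems
of Birkhoff and Egorov, there are a compact $K\subset K_0$ with $\mu(K)>3/4$ and
a number $S_0$ such that
\begin{equation}\label{eq:egorov}
\bigl|\{s\in[0,S]:u_sM\notin K_0\}\bigr|\le S/20
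\qquad\text{for all }M\in K,\ S\ge S_0 .
\end{equation}
The next lemma is Ratner's argument.

\begin{lem}\label{lem:shear}
Suppose that $M_k$ and $M_k'=h_kM_k+v_k$ lie in $K$, and that $(h_k,v_k)$ tends
to the identity. Suppose that $\vre_k=\max(|c_k|,|y_k|)>0$ and that
$(c_k,y_k)/\vre_k\to(c,y)$. Then there are arbitrarily small $\sigma>0$ for which
$N_\mu$ contains
\[
n_\sigma=\left(\begin{pmatrix}1+c\sigma&0\\0&(1+c\sigma)^{-1}\end{pmatrix},
\ (y\sigma,0)\right).
\]
\end{lem}

\begin{proof}
Put $r_k(s)=(b_k+d_ks)/(a_k+c_ks)$. By \eqref{eq:equiv} and a matrix
multiplication,
\begin{equation}\label{eq:shear}
u_sM_k'=\begin{pmatrix}a_k+c_ks&0\\c_k&(a_k+c_ks)^{-1}\end{pmatrix}
u_{r_k(s)}M_k+(x_k+sy_k,\,y_k).
\end{equation}
Fix $0<\delta<1/10$ and put $S=\delta/\vre_k$. For large $k$ we have $S\ge S_0$,
and $r_k$ maps $[S/2,S]$ into $[0,2S]$ with derivative $(a_k+c_ks)^{-2}\ge1/2$.
By \eqref{eq:egorov}, the set of $s\in[S/2,S]$ for which $u_sM_k'$ or
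$u_{r_k(s)}M_k$ lies outside $K_0$ has measure at most $S/20+4S/20<S/2$. Choose
$s_k\in[S/2,S]$ outside this set.

Along a subsequence, $\vre_ks_k\to\sigma\in[\delta/2,\delta]$,
$u_{r_k(s_k)}M_k\to M\in K_0$ and $u_{s_k}M_k'\to M'\in K_0$. The element of $L$
that appears in \eqref{eq:shear} tends to $n_\sigma$. Since $M\in\EE_\infty$, the
surface $n_\sigma M$ is defined, and continuity gives $M'=n_\sigma M$. Now apply
\eqref{eq:generic}.
\end{proof}

\begin{cor}\label{cor:shear}
Suppose that $\mu$ is not $Z$-invariant.
\begin{enumerate}
\item[(a)] There is $T\in\R$ such that $(\rel_{-T})_*\mu$ is $B$-invariant.
\item[(b)] There are $C>0$ and a neighborhood $\mathcal V$ of the identity in $L$
with the following property. If $(h,v)\in\mathcal V$ and both $M$ and $hM+v$ lie
in $K$, then $|y|\le C|c|$.
\end{enumerate}
\end{cor}

\begin{proof}
If (b) failed, Lemma \ref{lem:shear} would apply with $(c,y)=(0,\pm1)$. The
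closed group $N_\mu\cap Z$ would then have arbitrarily small nontrivial elements,
and would equal $Z$.

For (a), suppose first that $N_\mu/U$ is discrete. Then no sequence as in Lemma
\ref{lem:shear} exists, so any two sufficiently close points of $K$ differ by an
element of $L$ with $c=y=0$. This element lies in $N$, hence in $N_\mu$ by
\eqref{eq:generic}, and hence in $U$ because it is small. Thus finitely many
$U$-orbits cover $K$. One of them has positive measure and is therefore periodic.
This contradicts Theorem \ref{thm:Veech}, because $K\subset\EE_\infty$.

So the closed subgroup $N_\mu/U$ contains a one-parameter subgroup of $N/U$. The
latter is the group of increasing affine maps of the line, with $Z$ acting by
translations and $A$ by dilations about $0$. Its one-parameter subgroups are $Z$
and the conjugates $\rel_TA\,\rel_{-T}$. The first is excluded, and (a) follows.
\end{proof}

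\subsection{The closing argument}

\begin{prop}\label{prop:closing}
Let $\mu$ be an ergodic probability measure carried by $\EE_\infty$. If $\mu$ is
$A$-invariant and not $Z$-invariant, then it is carried by a single $G$-orbit.
\end{prop}

\begin{proof}
\emph{Step 1: $\Gamma_M$ is nontrivial on a set of positive measure.} Let
$K,C,\mathcal V$ be as in Corollary \ref{cor:shear}, with $\mathcal V$ bounded
and $|b|<1$ on $\mathcal V$. If the claim is false, we can shrink $K$ so that
$\Gamma_M$ is trivial for all $M\in K$, keeping $K$ compact and $\mu(K)>3/4$.

Cover $K$ by charts $\mathcal V_0M_1,\dots,\mathcal V_0M_n$ as in Lemma
\ref{lem:local}. We take $\mathcal V_0$ so small that $\mathcal V_0\mathcal
V_0^{-1}\subset\mathcal V$, that $|c|<d<2$ on $\mathcal V_0$, and that
$\ell'M_i=(\ell'\ell^{-1})(\ell M_i)$ for $\ell,\ell'\in\mathcal V_0$. Given an
integer $R\ge1$, cut each chart into $2R$ slabs by dividing the range $(-1,1)$ of
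$c/d$ into intervals of length $1/R$. The lower left entry of $h'h^{-1}$ is
$dd'(c'/d'-c/d)$. Two points of $K$ in the same slab therefore differ by an
element $(h,v)\in\mathcal V$ with
\begin{equation}\label{eq:slab}
|c|\le4/R\qquad\text{and hence}\qquad|y|\le4C/R .
\end{equation}

Put $t=\log R$. By $A$-invariance, $\mu(K\cap g_tK)>1/2$. Some slab therefore
meets $K\cap g_tK$ in a set $F$ of measure greater than $1/(4nR)$. The sets
$u_jF$, $j=0,1,\dots,4nR$, cannot be disjoint. So there are $M\in F$ and an
integer $1\le j\le4nR$ with $u_jM\in F$. Thus
\[
u_jM=hM+v,
\]
where $(h,v)\in\mathcal V$ satisfies \eqref{eq:slab}. Apply $g_{-t}u_{-j}$ to
this equation. The surface $Y_R=g_{-t}M$ lies in $K$ and satisfies
$Y_R=h_RY_R+v_R$, where
\[
h_R=g_{-t}u_{-j}hg_t=u_{-j/R}\begin{pmatrix}a&b/R\\cR&d\end{pmatrix},
\qquad
v_R=u_{-j/R}\begin{pmatrix}xR^{-1/2}\\yR^{1/2}\end{pmatrix}.
\]
By \eqref{eq:slab}, the matrices $h_R$ are bounded and $v_R\to0$ as
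$R\to\infty$. Also $h_R\ne\Id$, because $|b|<1\le j$ implies $h\ne u_j$.

Along a subsequence, $Y_R\to Y\in K$ and $h_R\to h_*$. Then $h_*Y=Y$, so
$h_*=\Id$. We have found nontrivial elements $(h_R,v_R)$ of $L$ that tend to the
identity and fix points of $K$. This contradicts Lemma \ref{lem:local}.

\emph{Step 2: on a set of positive measure, $\Gamma_M$ has an element of trace
different from $2$.} Consider the $G$-invariant set of surfaces $M$ for which
$\Gamma_M$ is nontrivial and all its elements have trace $2$. Two nontrivial
unipotent matrices with different fixed lines have a product of trace different
from $2$. So $\Gamma_M$ lies in a conjugate of $U$. Being discrete, it is
generated by one matrix $\Id+Q$, with $Q$ nonzero and nilpotent.

The distance from $\Id$ to the rest of $\Gamma_{g_tM}$ is $\|g_tQg_{-t}\|$. As
$t\to+\infty$ this tends to infinity if the upper right entry of $Q$ is nonzero.
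Otherwise $Q$ is strictly lower triangular, and it tends to zero. By Poincar\'e
recurrence for $A$, the set under consideration is null. The claim now follows
from Step 1.

\emph{Step 3: the surfaces in Step 2 lie on countably many $G$-orbits.} Let
$\mathcal F$ be the space of pairs $(h,M)\in G\times\EE$ with $hM=M$ and
$\operatorname{tr}h\ne2$. Suppose that $(h',M')\in\mathcal F$ is close to
$(h,M)\in\mathcal F$, and write $M'=kM+v$ with $(k,v)$ near the identity. Then
\[
kM+v=h'(kM+v)=(h'kh^{-1})M+h'v .
\]
Lemma \ref{lem:local} gives $h'v=v$. Since $1$ is not an eigenvalue of $h'$, we
get $v=0$ and $M'\in GM$. So the orbit $GM$ is locally constant on the second
countable space $\mathcal F$, which proves the claim.

By Steps 2 and 3, some $G$-orbit has positive measure. By ergodicity it has full
measure.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
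Divide $\EE$ into three $U$-invariant Borel sets: the horizontally periodic
surfaces, the other surfaces with a horizontal saddle connection, and
$\EE_\infty$. One of them has full measure. If it is the first, we apply
Proposition \ref{prop:minimal} to a surface whose orbit is equidistributed for
$\mu$, and obtain type (1) or (2). If it is the second, Proposition
\ref{prop:slit} gives type (3), (4) or (6). It remains to consider the case
$\mu(\EE_\infty)=1$.

Suppose that $\mu$ is $Z$-invariant. The measures $(g_{-t})_*\mu$ are
$U$-invariant and carried by $\EE_\infty$, so they form a tight family by Theorem
\ref{thm:MW}(b). By Proposition \ref{prop:mixing}, $\mu$ has type (7).

Suppose that $\mu$ is not $Z$-invariant. By Corollary \ref{cor:shear}(a), some
translate $\nu=(\rel_{-T})_*\mu$ is $B$-invariant. It is again ergodic, carried
by $\EE_\infty$ and not $Z$-invariant. By Proposition \ref{prop:closing} it is
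carried by one orbit $GM$. The continuous bijection $G/\Gamma_M\to GM$ is a Borel
isomorphism, so we may regard $\nu$ as a $B$-invariant probability measure on
$G/\Gamma_M$. Proposition \ref{prop:mixing} applies, because
$(g_{-t})_*\nu=\nu$. It shows that $\Gamma_M$ is a lattice and that $\nu$ is Haar
measure. The orbit $GM$ is closed by Theorem \ref{thm:Veech}, and $D$ is a square
or $5$ by Theorem \ref{thm:CM}(e). So $\mu$ has type (5).

Finally, the types are mutually exclusive. Types (1) and (2) are distinguished by
the moduli of the cylinders. Types (5) and (7) are distinguished by the fact that
$m$ gives no mass to $\rel_T(GM\cap\EE_\infty)$, which is three-dimensional. All
other pairs are distinguished by the horizontal saddle connections of a typical
surface.
\end{proof}

\end{document}
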